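\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\Pu}{\mathcal P}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\der}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
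\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Convergence without semisimplicity]{Jordan types of formal flat $F$-manifolds, and convergence of oriented associativity potentials without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Jordan types of the Euler multiplication, at the generic point of a homogeneous formal flat $F$-manifold, force the potentials to converge. In dimension at least three, they are exactly the diagonalizable types. Among structures of exponential type, they are exactly the types in which every eigenvalue is semisimple or has a single Jordan block. We also prove that a structure of exponential type converges if and only if its formal type at $z=\infty$ does. A formal Frobenius manifold converges whenever its generic eigenvalues have multiplicity at most two, and this bound is optimal. No condition is imposed at the origin. In particular, strictly doubly resonant semisimple germs converge, which answers a question of G.\,Cotti.
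\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent{\bf Oriented associativity equations. }Let $\bm t=(t^1,\dots,t^n)$ and $\der_\alpha=\der/\der t^\alpha$. We study the tuples $\bm F\in\C\ps{\bm t}^n$ for which the product
\[\der_\beta\circ\der_\gamma=\sum_\alpha(\der_\beta\der_\gamma F^\alpha)\,\der_\alpha\]
is associative and has a constant unit $e$. These conditions are the \emph{oriented associativity equations} \cite{LM04,Man05}. We always assume that, for some $\mu\in M_n(\C)$ and $\bm r\in\C^n$, the Euler field $E=(1-\mu)\bm t+\bm r$ satisfies
\[E(\bm F)=(2-\mu)\bm F+\text{affine terms}.\]
The matrix $\mu$ need not be diagonalizable. We call $\bm F$ a \emph{homogeneous formal flat $F$-manifold}. It is a \emph{formal Frobenius manifold} if there is a constant non-degenerate symmetric form for which all multiplication operators are self-adjoint and $\mu+\mu^*$ is scalar. In that case $\bm F$ is the gradient of a solution of the WDVV equations. Our subject is the question of when these equations force $\bm F$ to converge.

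\vskip2mm
\noindent{\bf Earlier work. }Put $\U=E\circ$. If $\U(0)$ has one Jordan block for each eigenvalue, convergence follows from B.\,Malgrange's universal deformation \cite{Mal86}; see also \cite{DH17}. Building on C.\,Sabbah's extension of Malgrange's theory \cite{Sab21}, G.\,Cotti proved convergence for Frobenius manifolds whose algebra at the origin is semisimple \cite{Cot21}.

The main convergence theorem of \cite{Cot24} covers the flat $F$-manifolds which are semisimple at the origin and not \emph{strictly doubly resonant}. The excluded germs are those in which two canonical coordinates agree at the origin while their conformal dimensions differ by a non-zero integer. Cotti asks in \cite[\S6.4]{Cot24} whether such a germ can diverge. For Gromov--Witten potentials there are also results which use the geometry of the target, such as \cite{Iri26,LLYZ26,Mil26}.

\vskip2mm
\noindent{\bf The generic point. }Our hypotheses concern the generic point, and they allow the algebra to be nowhere semisimple. Let $\F$ be an algebraic closure of the fraction field of $\C\ps{\bm t}$. The \emph{Jordan type} of $\bm F$ is the list which records, for each eigenvalue of $\U\in M_n(\F)$, the sizes of its Jordan blocks. An eigenvalue is \emph{semisimple} if all its blocks have size one.

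The extended deformed connection consists of the commuting operators
\begin{equation}\label{conn}
\nabla_\alpha=\der_\alpha+z\,\der_\alpha\circ,\qquad \nabla_z=\der_z+\U-\mu/z.
\end{equation}
As in \cite{KKP08}, we say that $\bm F$ is of \emph{exponential type} if all exponential factors of $\nabla_z$ at $z=\infty$, computed over $\F$, are linear in $z$.

We say that $\bm F$ has \emph{convergent formal type} if there are formal coordinates $\bm x$ and a gauge transformation in $GL_n(\F\ps{z^{-1}})$ after which, in the matrices of $\nabla_z$ and of the $\nabla_{\der/\der x^\alpha}$, the coefficient of each power of $z$ is algebraic over $\C\{\bm x\}$. Neither the coordinate change nor the gauge transformation is required to converge.

\vskip2mm
\noindent{\bf Results. }The first theorem lists the Jordan types which force convergence.

\begin{thm}[Cf.\ Corollary \ref{positive}, Theorem \ref{negative}]\label{A}
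Let $\mathcal J$ be a Jordan type of $n\times n$ matrices.
\begin{enumerate}
\item If $\mathcal J$ is diagonalizable, every homogeneous formal flat $F$-manifold of type $\mathcal J$ converges. If $\mathcal J$ is not diagonalizable and $n\geq3$, there is a divergent one.
\item If each eigenvalue of $\mathcal J$ is semisimple or has a single Jordan block, every homogeneous formal flat $F$-manifold of type $\mathcal J$ and of exponential type converges. Otherwise there is a divergent one of exponential type.
\end{enumerate}
\end{thm}

If the algebra is semisimple at the origin, or only at the generic point, then $\U$ is diagonalizable over $\F$. So part (1) contains the convergence theorems of \cite{Cot21,Cot24}, and it shows that no strictly doubly resonant semisimple germ diverges.

The positive statements come from a theorem which holds for every Jordan type. Each eigenvalue of $\U$ defines a \emph{generic factor} of \eqref{conn}. In exponential type such a factor has a period map to a finite-dimensional Grassmannian. We call the factor \emph{algebraic} if the image is open in an algebraic variety, and \emph{orbital} if the image is an orbit of a Lie algebra; see Definition \ref{algorb}.

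\begin{thm}[Cf.\ Theorem \ref{main}]\label{B}
Let $\bm F$ be a homogeneous formal flat $F$-manifold of exponential type.
\begin{enumerate}
\item $\bm F$ converges if and only if it has convergent formal type.
\item $\bm F$ converges if each of its generic factors is algebraic or orbital.
\end{enumerate}
\end{thm}

Criterion (1) is false without exponential type (Remark \ref{needexp}), and we do not give a criterion for an individual structure outside this class. For the WDVV equations the optimal bound on the multiplicities is the following.

\begin{thm}[Cf.\ Corollary \ref{positive}, Proposition \ref{exFrob}]\label{Cthm}
A formal Frobenius manifold converges if all eigenvalues of $\U\in M_n(\F)$ have multiplicity at most two. There is a divergent one, of dimension four, whose multiplicities are at most three.
\end{thm}

For the proofs we restrict to a very general line and construct a derivation $\delta$ of Puiseux series whose kernel consists of the convergent series. This rests on Malgrange's form of Maillet's theorem \cite{Mal89}. A formal version of P.\,Deligne's regularity criterion shows that $\delta$ moves the connection \eqref{conn} by an infinitesimal gauge transformation which is polynomial in $z$. The period maps then show that this transformation is zero.

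\vskip2mm
\noindent{\bf Structure of the paper. }Section \ref{s2} introduces the generic factors and their period maps. Section \ref{s3} contains the convergence tests, and Section \ref{s4} the regularity theorem. Convergence is proved in Section \ref{s5}, and the divergent solutions are constructed in Section \ref{s6}. Section \ref{s7} treats the open WDVV equations and $F$-cohomological field theories.

\section{Generic factors and period maps}\label{s2}

\subsection{Matrix form of the equations}
We identify vector fields with column vectors. After removing linear terms, the Jacobian matrix $J=(\der_\beta F^\alpha)$ vanishes at the origin. Put $C_\xi=\xi(J)$, so that $\xi\circ\eta=C_\xi\eta$ and $\U=C_E$. The equations for $\bm F$ read
\begin{equation}\label{mat}
[C_\xi,C_\eta]=0,\qquad Je=\bm t,\qquad \U=\U(0)+J-[\mu,J].
\end{equation}
The following converse is a homogeneous form of a construction of \cite{LM04}.

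\begin{lem}\label{recog}
Let $\U_0,\mu\in M_n(\C)$ and $\mu e=0$. Let $J\in M_n(\C\ps{x^1,\dots,x^n})$ vanish at the origin. Assume that the matrices $\der J/\der x^j$ and $\U=\U_0+J-[\mu,J]$ commute pairwise, and that $\bm t=Je$ is a coordinate system. Then $J$ is the Jacobian matrix, in the coordinates $\bm t$, of a homogeneous formal flat $F$-manifold with $E\circ=\U$.
\end{lem}
\proof
Let $e_1,\dots,e_n$ be the standard basis. The matrices $C_\alpha=\der_\alpha J$ commute and $C_\alpha e=e_\alpha$. Hence $C_\alpha e_\beta=C_\alpha C_\beta e$ is symmetric in $\alpha,\beta$, and $J$ is a Jacobian matrix. A matrix commuting with all $C_\alpha$ is determined by its value on $e$. So $\U=C_E$ with $E=\U e=(1-\mu)\bm t+\U_0e$, and \eqref{mat} holds.
\endproof

\subsection{Normal forms}
We recall some classical facts \cite{Del70,Sab07,Ked10b}. Let $\kappa$ be an algebraically closed field of characteristic zero. After adjoining a root of $\zeta$, which we rename $\zeta$, every differential module over $\kappa\ls\zeta$ has a basis in which its operator takes the \emph{normal form}
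\begin{equation}\label{nf}
\zeta\der_\zeta+\zeta\der_\zeta(Q)+\La.
\end{equation}
Here $Q$ is diagonal, with entries in $\zeta^{-1}\kappa[\zeta^{-1}]$ called \emph{exponential factors}. The matrix $\La$ has entries in $\kappa$, commutes with $Q$, and has no two eigenvalues differing by a non-zero integer. The exponential factors of an extension are those of the submodule together with those of the quotient.

The module is \emph{regular} if $Q=0$, or equivalently if some lattice is stable under the operator. No root of $\zeta$ is then needed. If the residue on a stable lattice has a single eigenvalue, the normal form is attained in a basis of that lattice. Regularity is preserved by subquotients, extensions, duals and tensor products, and it is insensitive to extensions of $\kappa$.

\begin{lem}\label{rigid}
Let $\delta\colon\kappa\to\Nn$ be a derivation with values in a $\kappa$-vector space, applied to Laurent series coefficientwise. Let $X$ be a matrix with entries in $\Nn\ls\zeta$ such that $\delta+X$ commutes with \eqref{nf}. Then $X=\delta Q+B$, where $B$ is independent of $\zeta$ and commutes with $Q$.
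\end{lem}
\proof
The matrix $B=X-\delta Q$ satisfies $\zeta\der_\zeta B+[\zeta\der_\zeta(Q)+\La,B]=\delta\La$. Split it into blocks according to the distinct entries of $Q$. In a non-zero off-diagonal block, the term involving $Q$ would have strictly smaller order than all the others. So these blocks vanish. In a diagonal block, the coefficient $B_k$ of $\zeta^k$ satisfies $(k+\ad\La)B_k=0$ for $k\neq0$, whence $B_k=0$.
\endproof

\subsection{Period maps}\label{period}
Let $u_i\in\F$ be the distinct eigenvalues of $\U$. The generalized eigenspaces $A_i$ are ideals of the algebra $(\F^n,\circ)$. Let $\pi_i$ be the projectors onto them. Put $L=\F\ps{z^{-1}}^n$ and $G=\F\ls{z^{-1}}^n$. The formal splitting lemma (see \cite{Sab07,HYZZ24}) gives a unique decomposition
\[L=\bigoplus_iL_i,\qquad L_i/z^{-1}L_i=A_i,\]
stable under $\nabla_z$ and under the $z^{-1}\nabla_\alpha$. In a suitable basis of $L_i$,
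\begin{equation}\label{block}
\nabla_z=\der_z+\U|_{A_i}-z^{-1}\pi_i\mu\pi_i+O(z^{-2}).
\end{equation}
We call $L_i$ a \emph{generic factor}, and we put $G_i=L_i[z]$. The exponential factors of $G_i$ have the form $u_iz+o(z)$. So $\bm F$ is of exponential type exactly when $\nabla_z-u_i$ is regular on $G_i$ for every $i$. We use the same term for a single factor.

Let $L_i$ be of exponential type. The $\F$-span $V_i$ of a basis in normal form satisfies $G_i=V_i\ls{z^{-1}}$. By Lemma \ref{rigid}, on $G_i$ we have
\begin{equation}\label{Vi}
\nabla_z=\der_z+u_i+\La_i/z,\qquad \nabla_\xi=z\,\xi(u_i)+D_\xi,\qquad \xi\in\F^n,
\end{equation}
where $D$ is a flat connection on $V_i$ and $\La_i$ is a horizontal endomorphism.

Choose integers $q\leq p$ with $z^qV_i\ps{z^{-1}}\subseteq L_i\subseteq z^pV_i\ps{z^{-1}}$. Let $W_i$ be the quotient of the two outer lattices, and $\overline L_i\subseteq W_i$ the image of $L_i$. Let
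\[\ell_i\in P_i:={\textstyle\bigwedge^{\dim\overline L_i}}W_i\]
be a Pl\"ucker vector of $\overline L_i$. The space $P_i$ inherits the connection $D$. In analogy with the period maps of Brieskorn lattices \cite{Her02}, we call the line $\F\ell_i$ the \emph{period map} of the factor. The tangent space to the cone over its image is
\[T_i:=\F\ell_i+\{D_\xi\ell_i\colon\xi\in\F^n\}.\]

\begin{defn}\label{algorb}
The factor $L_i$ is \emph{algebraic} if, for some choice of $V_i,p,q$, there is a $D$-stable homogeneous ideal of polynomials on $P_i$ which vanishes at $\ell_i$ and has Zariski tangent space $T_i$ there. It is \emph{orbital} if, for some such choice, there is a $D$-stable Lie subalgebra $\h\subseteq\mathfrak{gl}(P_i)$ containing the identity with $\h\ell_i=T_i$.
\end{defn}

Let $\mathsf D$ be an operator on $G_i$ which is $\F$-linear, or which satisfies a Leibniz rule over $\F$. Its \emph{symbol} is the induced linear map $L_i\to G_i/L_i$. Suppose that $\mathsf D$ preserves all the lattices $z^kV_i\ps{z^{-1}}$. Then it acts on $W_i$, and on $P_i$ by the Leibniz rule, and its symbol lies in $\operatorname{Hom}(\overline L_i,W_i/\overline L_i)$. The differential of the Pl\"ucker embedding is injective and sends this symbol to $\mathsf D\ell_i$ modulo $\ell_i$. So each of the two determines the other.

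\begin{lem}\label{tangent}
Let $L_i$ be of exponential type. Then $A_i$ is a local algebra. If $\m_i$ is its maximal ideal, the symbols of the operators $D_\xi$ are exactly the maps $zC_\eta$ with $\eta\in\m_i$. In particular $\dim T_i=\dim A_i$.
\end{lem}
\proof
The operator $z^{-1}D_\xi$ preserves $L_i$ and induces $C_\xi-\xi(u_i)$ on $A_i$. Since $D_\xi^kL_i\subseteq z^{p-q}L_i$ for all $k$, this endomorphism is nilpotent. Thus every element of $A_i$ is a scalar plus a nilpotent, and $\xi(u_i)=0$ for $\xi\in\m_i$.
\endproof

\begin{prop}\label{classes}\leavevmode
\begin{enumerate}
\item If $u_i$ is semisimple, then $L_i$ is of exponential type and algebraic.
\item If $u_i$ has a single Jordan block and $L_i$ is of exponential type, then $L_i$ is orbital.
\item If $\bm F$ is Frobenius and $\dim A_i\leq2$, then $L_i$ is of exponential type.
\end{enumerate}
\end{prop}
\proof
Put $w_k=z(\nabla_z-u_i)^k$ for $k\geq1$.

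(1) By \eqref{block}, $w_1$ preserves $L_i$, so the factor is of exponential type. Let $R$ be the endomorphism of $A_i$ induced by $w_1$. From $[w_1,z^{-1}D_\xi]=-z^{-1}D_\xi$ we get $[R,C_\xi]=-C_\xi$ for $\xi\in\m_i$. For $\xi,\eta\in\m_i$, the commutator $[R,C_{\xi\circ\eta}]$ therefore equals both $-C_{\xi\circ\eta}$ and $-2C_{\xi\circ\eta}$. Hence $\m_i^2=0$.

Let $1_i$ be the unit of $A_i$, and write $R1_i\equiv\alpha1_i$ modulo $\m_i$. For $\xi\in\m_i$ we have $R\xi=C_\xi(R-1)1_i=(\alpha-1)\xi$. So the preimage $L'\subset L_i$ of $\m_i$ is stable under $w_1$. The space $L'/z^{-1}L'$ is an extension of $\m_i$ by $z^{-1}(A_i/\m_i)$, and $w_1$ acts by $\alpha-1$ on both. We may thus choose $V_i$ with $L'=V_i\ps{z^{-1}}$, and take $q=0$, $p=1$. Then $\overline L_i$ is a line, and $P_i=W_i$ has dimension $\dim A_i$. By Lemma \ref{tangent}, $T_i=P_i$, and the zero ideal has the required property.

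(2) By \eqref{Vi}, the operators $w_k$ are $\F$-linear, commute with $D$, and preserve the lattices $z^jV_i\ps{z^{-1}}$. They satisfy $[w_k,w_l]=(k-l)w_{k+l-1}$, a counterpart of the relations among the powers of $E$ found in \cite{HM99}. Together with the identity, they span a $D$-stable Lie algebra $\h\subseteq\mathfrak{gl}(P_i)$. The symbol of $w_k$ is $z(\U-u_i)^k$. For a single Jordan block, the powers $(\U-u_i)^k|_{A_i}$ span the multiplications by $\m_i$. Hence $\h\ell_i=T_i$ by Lemma \ref{tangent}.

(3) By (1) we may assume that $A_i$ has a basis $v',v$ with $(\U-u_i)v'=v$ and $(\U-u_i)v=0$. The metric is non-degenerate on $A_i$, and $v$ is isotropic. Since $\mu+\mu^*$ is scalar, $\mu v$ is orthogonal to $v$. Hence $\pi_i\mu v\in\F v$. By \eqref{block}, the lattice spanned by $v'$ and $zv$ is stable under $w_1$.
\endproof

\section{Convergence tests}\label{s3}

\subsection{A derivation which detects divergence}
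Let $\Pu=\bigcup_q\C\ls{s^{1/q}}$ be the field of Puiseux series, and $\Pu_c$ the subfield of convergent ones. Both are algebraically closed. Put $\theta=s\,d/ds$. A \emph{regular module} will mean a finite-dimensional differential module over $(\Pu,\theta)$ which comes from a regular one over some $\C\ls{s^{1/q}}$. By Fuchs' criterion, this holds if and only if the monic operator in $\theta$ attached to a cyclic vector has coefficients of order $\geq0$.

\begin{thm}[Malgrange \cite{Mal89}; see {\cite[Theorem 1]{GG13}}]\label{malg}
Let $\Phi(s,y_0,\dots,y_r)$ be holomorphic near $0$, and let $f\in s\C\ps s$ satisfy $\Phi(s,f,\theta f,\dots,\theta^rf)=0$. Let $a_j\in\C\ps s$ be the value of $\der\Phi/\der y_j$ along this solution. If $a_r\neq0$ and $\ord a_j\geq\ord a_r$ for all $j$, then $f$ converges.
\end{thm}

The same conclusion holds for $f\in\Pu$ and $\Phi\in\Pu_c[y_0,\dots,y_r]$. To see this, replace $s$ by a power, subtract from $f$ its terms of order $\leq0$, and multiply $\Phi$ by a power of $s$.

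\begin{prop}\label{delta}
There exist a differential module $\Nn$ over $\Pu$, possibly of infinite dimension, and a derivation $\delta\colon\Pu\to\Nn$ commuting with $\theta$, with the following properties.
\begin{enumerate}
\item If $M$ is a regular module, every horizontal linear map $M\to\Nn$ is zero, and so is every horizontal element of $M\otimes\Nn$.
\item $\ker\delta=\Pu_c$.
\end{enumerate}
\end{prop}
\proof
Let $\Omega$ be the space of K\"ahler differentials of $\Pu$ over $\Pu_c$, with $\theta(f\,dg)=\theta(f)\,dg+f\,d(\theta g)$. Let $\Omega^{\rm reg}$ be the sum of its regular submodules. Put $\Nn=\Omega/\Omega^{\rm reg}$, and let $\delta f$ be the class of $df$.

Lift a basis of a regular submodule of $\Nn$ to elements $\omega_j\in\Omega$. Each $\theta\omega_j$ differs from a linear combination of the $\omega_k$ by an element of $\Omega^{\rm reg}$. These finitely many elements lie in one regular submodule $M'$. Then $M'+\sum_j\Pu\omega_j$ is an extension of regular modules, so it lies in $\Omega^{\rm reg}$. Thus $\Nn$ has no non-zero regular submodule. Applying this to the images of $M$ and of its dual proves (1).

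Suppose that $\delta f=0$ and $f\notin\Pu_c$. Then $df\neq0$ generates a regular module, of some dimension $r\geq1$. In characteristic zero, algebraic independence over $\Pu_c$ is equivalent to linear independence of the differentials. So $f,\dots,\theta^{r-1}f$ are algebraically independent, and there is a relation $\Phi(f,\dots,\theta^rf)=0$ over $\Pu_c$. Take $\Phi$ of minimal degree in the last variable, so that $a_r\neq0$. Differentiating gives $\sum_ja_j\theta^j(df)=0$, and Fuchs' criterion gives $\ord a_j\geq\ord a_r$. By Theorem \ref{malg}, $f\in\Pu_c$, a contradiction.
\endproof

\subsection{Two applications of Baire's theorem}
Both statements below are classical. For the second, compare \cite{PM01}.

\begin{lem}\label{baire}\leavevmode
\begin{enumerate}
\item If $f\in\C\ps{\bm x}$ and $f(s\bm v)$ converges for all $\bm v$ in a non-meagre subset of $\C^n$, then $f$ converges. In particular, a power series which is algebraic over $\C\{\bm x\}$ converges.
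\item Let $c_k\in\C[\eps]$ have degree at most $2k+1$. If $\sum_kc_k'(0)s^k$ diverges, then $\sum_kc_k(\eps)s^k$ diverges for a dense set of $\eps\in\C$.
\end{enumerate}
\end{lem}
\proof
(1) Let $f_k$ be the homogeneous parts of $f$. One of the closed sets $\{\bm v\colon|f_k(\bm v)|\leq M^{k+1}\ \forall k\}$, with $M\in\mathbb N$, contains a ball, say of centre $\bm v_0$. The formula
\[f_k(\bm w)=\frac1{2\pi}\int_0^{2\pi}f_k(\bm v_0+e^{i\phi}\bm w)e^{-ik\phi}d\phi\]
gives the same bounds on a ball centred at $0$. The last assertion follows because $\Pu_c$ is algebraically closed.

(2) Otherwise Baire's theorem gives $|c_k|\leq M^{k+1}$ on some disc. Cauchy's inequalities at its centre and the degree bound then give $|c_k'(0)|\leq M_1^{k+1}$ for some $M_1$.
\endproof

\section{A regularity theorem}\label{s4}

\subsection{Exponential triples}
An \emph{exponential triple} $(\U,C,\mu)$ consists of $\mu\in M_N(\C)$ and of matrices $\U,C\in M_N(\Pu)$ with entries of order $\geq0$, subject to two conditions. The first is
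\begin{equation}\label{triple}
[\U,C]=0,\qquad\theta\U=C-[\mu,C].
\end{equation}
The second is that, for some $R\in GL_N(\Pu\ls{z^{-1}})$,
\[R^{-1}\circ(\der_z+\U-\mu/z)\circ R=\der_z+U+\La/z,\]
where $U,\La\in M_N(\Pu)$ commute and $U$ is diagonal. If $\alpha\in\C$ and $\ord u\geq0$, then $(\U-u,C-\theta u,\mu+\alpha)$ and $(\ad\U,\ad C,\ad\mu)$ are again exponential triples.

Let $\Y(\U,C,\mu)$ be the space of sequences $(y_k)_{k\geq0}$ in $\Pu^N$ satisfying the first equation below, equipped with the operator $D$ defined by the second:
\begin{equation}\label{Y}
\U y_{k+1}=(k+\mu)y_k,\qquad (Dy)_k=\theta y_k+Cy_{k+1}.
\end{equation}

\begin{thm}\label{regular}
For every exponential triple, $\Y(\U,C,\mu)$ is a regular module.
\end{thm}

This is a formal variant of Deligne's regularity criterion \cite{Del70}. The proof adapts the algebraic argument of Y.\,Andr\'e \cite{And07}, using the convexity of growth rates on discs in the manner of K.\,Kedlaya \cite{Ked10a}.

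On $\Pu(\la)^N$ consider the operators
\[\nabla_\la=\der_\la-(\U-\la)^{-1}\mu,\qquad\nabla_\theta=\theta+C(\U-\la)^{-1}\mu.\]
They commute by \eqref{triple}. The series $Y=\sum_ky_k\la^k/k!$ identifies $\Y$ with the kernel of $\nabla_\la$ on $\Pu\ps\la^N$. On this kernel $\nabla_\theta Y=\theta Y+C\der_\la Y$. So $\Y$ has finite dimension and is stable under $D=\nabla_\theta$. For $a\in\Pu$, put $\theta_a=\theta+\theta(a)\der_\la$.

\begin{lem}\label{local}
For each $a\in\Pu$ there is a basis of $\Pu(\la)^N$ in which the matrices of $(\la-a)\nabla_\la$ and $\nabla_{\theta_a}$ have no pole at $\la=a$.
\end{lem}
\proof
Differentiating $(\U-\la)Y'=\mu Y$ gives $Y^{(k)}=M_kY$, where $M_0=1$ and $(\U-\la)M_{k+1}=(k+\mu)M_k$. This recursion says that $\der_z+\U-\la-\mu/z$ sends $\sum_kM_kz^{-k}$ to $\U-\la$. Inverting this operator over $\Pu(\la)\ls{z^{-1}}$, we find
\[\sum_{k\geq0}M_kz^{-k}=R\sum_{j\geq0}(-1)^j(U-\la)^{-j-1}(\der_z+\La/z)^j\bigl(R^{-1}(\U-\la)\bigr).\]
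The operator $\der_z+\La/z$ lowers the degree in $z$, and $R$ does not depend on $\la$. So the matrices $(\la-a)^kM_k$ have poles of bounded order at $a$. Their rows span a stable lattice in the dual module, and hence $\nabla_\la$ is regular at $a$.

Take a basis over $\Pu\ls{\la-a}$ in normal form. By Lemma \ref{rigid}, the lattice it spans is also stable under $\nabla_{\theta_a}$. A sufficiently long truncation of this basis spans the same lattice.
\endproof

\subsection{A maximum principle}
Put $|c|=\exp(-\ord c)$ for $c\in\Pu$. Let $\ord a\geq0$ and $r\in\Q_{\geq0}$, and put $y=(\la-a)/s^r$. The Gauss norm $|\sum c_jy^j|_{a,r}=\max|c_j|$ extends multiplicatively to $\Pu(\la)$. It depends only on the disc $\ord(\la-a)\geq r$, which we denote by $(a,r)$.

Let $\vartheta=\theta_a+r(\la-a)\der_\la$, so that $\vartheta y=0$. The derivations $\der\in\Pu(\la)\theta+\Pu(\la)\der_\la$ with $|\der f|_{a,r}\leq|f|_{a,r}$ for all $f$ form a free module $\mathcal T_{a,r}$ over the valuation ring. One basis is $(\vartheta,\der_y)$, as one sees by evaluating $\der$ on $s$ and $y$. Another is $(\theta_a,(\la-a)\der_\la)$. Define
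\[\rho(a,r)=\limsup_{k\to\infty}\frac1k\log\max|\nabla_{\der_1}\cdots\nabla_{\der_j}e_l|_{a,r}\ \geq0.\]
The maximum is taken over $0\leq j\leq k$, over the vectors $e_l$ of a basis of $\Pu(\la)^N$, and over $\der_1,\dots,\der_j$ in a basis of $\mathcal T_{a,r}$. By the Leibniz rule, $\rho$ depends on neither basis. Moreover $\rho\leq c$ whenever the two connection matrices have norm at most $\exp c$, with $c\geq0$.

For a single $\der\in\mathcal T_{a,r}$ with $\der s=s$, define $\rho_\der\leq\rho$ in the same way, using only the powers of $\nabla_\der$. If a cyclic vector is annihilated by $\nabla_\der^N+\sum_{i\geq1}f_i\nabla_\der^{N-i}$, the formula of Katz and Christol--Dwork \cite[Theorem 6.5.3]{Ked10b} states that
\begin{equation}\label{katz}
\rho_\der(a,r)=\max\Bigl(0,\ \max_i\tfrac1i\log|f_i|_{a,r}\Bigr).
\end{equation}

\begin{lem}\label{max}
The function $\rho$ vanishes identically.
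\end{lem}
\proof
{\bf Step 1: the maximum is attained.} Let $u_j$ be the eigenvalues of $\U$, and put $\chi=\det(\la-\U)$. Since $|\chi|_{0,0}=1$, we have $\rho(0,0)=0$.

Fix $a$, and compute $\rho$ with the basis $(\theta_a,(\la-a)\der_\la)$, which is independent of $r$. All denominators are powers of $\chi$, and $\log|f|_{a,r}$ is convex in $r$ for a polynomial $f$. So $\rho(a,\cdot)$ is convex on each closed interval where $\log|\chi|_{a,r}$ is affine. These are the intervals whose interior contains none of the numbers $\ord(u_j-a)$. By Lemma \ref{local}, $\rho(a,r)$ stays bounded as $r\to\infty$, so it is non-increasing on the unbounded interval.

It follows that $\rho$ attains its maximum $\rho_0$ in the finite set formed by $(0,0)$ and the discs $(u_j,\ord(u_i-u_j))$ with $u_i\neq u_j$. Suppose that $\rho_0>0$. In this set choose a maximum point $(a,r)$ with $r$ minimal. Then $r>0$, and convexity gives
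\begin{equation}\label{strict}
\rho(a,r-\epsilon)<\rho_0\qquad\text{for small rational }\epsilon>0.
\end{equation}
From now on $y$ and $\vartheta$ refer to this disc.

{\bf Step 2: $\rho_\vartheta(a,r)=\rho_0$.} The connection matrices have entries in $\kappa\ls{s^{1/q}}$ for some $q$, where $\kappa=\overline{\C(y)}$. The Gauss norm is the $s$-adic norm of this field. Enlarging $q$, bring $\nabla_\vartheta$ to the normal form $\vartheta+\vartheta(Q)+\La$. By Lemma \ref{rigid}, $\nabla_{\der_y}=\der_y+\der_y(Q)+B$, with $B$ independent of $s$. Hence $\rho(a,r)\leq\log\max(1,|Q|)=\rho_\vartheta(a,r)$.

{\bf Step 3.} Choose a cyclic vector for $\nabla_\vartheta$. By \eqref{katz}, for some $i$ the function $g=s^{i\rho_0}f_i$ has norm one on $(a,r)$. Let $\overline g\in\C(y)\setminus\{0\}$ be its reduction. For $c\in\C$ and small rational $\epsilon>0$,
\[\log|g|_{a+cs^r,\,r+\epsilon}=-\epsilon\ord_{y=c}\overline g,\qquad\log|g|_{a,\,r-\epsilon}=-\epsilon\ord_{y=\infty}\overline g.\]
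The coordinates $(y-c)s^{-\epsilon}$ and $ys^\epsilon$ of these neighbouring discs are eigenvectors of $\vartheta$ with rational eigenvalues. So $\vartheta$ belongs to $\mathcal T$ for each of them, and there \eqref{katz} gives $\log|g|\leq i(\rho-\rho_0)$. Since $\rho\leq\rho_0$, the function $\overline g$ has no pole in $\C$. By \eqref{strict} it vanishes at infinity. This contradicts $\overline g\neq0$.
\endproof

\proof[Proof of Theorem \ref{regular}]
Take the basis of Lemma \ref{local} for $a=0$, and let $B(\la)$ be the matrix of $\nabla_\theta$. For large $r$, the matrices $B_k(\la)$ of the powers of $\nabla_\theta$ have no pole in the disc $(0,r)$, so $|B_k(0)|\leq|B_k|_{0,r}$. The $B_k(0)$ are the matrices of the powers of $\theta+B(0)$. By Lemma \ref{max}, formula \eqref{katz} over $\Pu$, and Fuchs' criterion, the module $(\Pu^N,\theta+B(0))$ is regular.

Filter $\Y$ by the order in $\la$, measured in this basis. Taking leading coefficients embeds each graded piece in $(\Pu^N,\theta+B(0))$. Hence $\Y$ is regular.
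\endproof

\section{Convergence of formal flat $F$-manifolds of exponential type}\label{s5}

A convergent structure clearly has convergent formal type. So Theorem \ref{B} amounts to the following statement.

\begin{thm}\label{main}
A homogeneous formal flat $F$-manifold of exponential type converges under either of the following assumptions:
\begin{enumerate}
\item[(a)] it has convergent formal type;
\item[(b)] each generic factor is algebraic or orbital.
\end{enumerate}
\end{thm}
\proof
{\bf Step 1: restriction to a line.} In case (b), put $\bm x=\bm t$. In case (a), use the given coordinates $\bm x$ and the given basis of $L$, and carry out the constructions of Section \ref{period} over the algebraically closed subfield of elements algebraic over $\C\{\bm x\}$. Then the $u_i$, the matrices of $D$ and the coordinates of the $\ell_i$ lie in this subfield.

All our data, including the ideals and Lie algebras of case (b), involve countably many elements of $\F$. Choose for each of them an algebraic equation over $\C\ps{\bm x}$, with convergent coefficients if possible. The Taylor coefficients of these equations and of $\bm F$ and $\bm t(\bm x)$, together with the entries of $\mu,\bm r,e$, generate a countable field $K\subset\C$.

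Let $\bm v\in\C^n$ have coordinates algebraically independent over $K$. Such vectors form a non-meagre set. The map $f\mapsto f(s\bm v)$ is injective on $K\ps{\bm x}$, so it extends to an embedding of the algebraic closure of the fraction field into $\Pu$. This embedding carries $\sum_\alpha x^\alpha\der/\der x^\alpha$ to $\theta$.

We transport all the data to $\Pu$ and keep their names. We write $C=\theta J$, $\nabla_\theta=\theta+zC$ and $D=D_\theta$. Then $(\U,C,\mu)$ is an exponential triple. We shall prove that $\delta J=0$, where $\delta$ is the derivation of Proposition \ref{delta}.

\vskip1mm
{\bf Step 2: each $(V_i,D)$ is a regular module.} Since $\La_i$ is horizontal, its eigenvalues $\alpha$ lie in $\C$, and $V_i$ is an iterated extension of submodules of the spaces $\ker(\La_i-\alpha)$. Choose $b$ with $V_i\subset z^bL$. Write $v\in\ker(\La_i-\alpha)$ as $v=z^b\sum_{k\geq0}y_kz^{-k}$. The equation $(\nabla_z-u_i-\alpha/z)v=0$ and the formula $D=\theta+z(C-\theta u_i)$ show that $v\mapsto(y_k)$ is a horizontal embedding into
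\[\Y(\U-u_i,\ C-\theta u_i,\ \mu+\alpha-b).\]
The claim follows from Theorem \ref{regular}.

\vskip1mm
{\bf Step 3: a lift of $\delta$.} Let $S=1-zJ+\dots\in GL_n(\C\ps{s,z})$ be the solution of $\nabla_\theta S=0$ with $S|_{s=0}=1$. The matrices $\nabla_zS$ and $S\,(\U(0)-\mu/z)$ are annihilated by $\nabla_\theta$ and agree at $s=0$, so they are equal. Thus $S$ conjugates $\nabla_\theta$ and $\nabla_z$ to $\theta$ and $\der_z+\U(0)-\mu/z$, both of which commute with $\delta$. Therefore
\[\widehat\delta:=S\circ\delta\circ S^{-1}=\delta+X,\qquad X=\sum_{k\geq1}X_kz^k,\qquad X_1=\delta J,\]
commutes with $\nabla_\theta$ and $\nabla_z$. Explicitly,
\begin{equation}\label{X}
\theta X+z[C,X]=z\,\delta C,\qquad\der_zX+[\U-\mu/z,X]=\delta\U.
\end{equation}

\vskip1mm
{\bf Step 4: $X$ is a polynomial in $z$.} Put $\mathbf U=\ad\U$, $\mathbf C=\ad C$ and $\bm\mu=\ad\mu$. These operators are skew for the pairing $\langle X,Y\rangle=\tr XY$. For $k\geq1$, equations \eqref{X} give
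\[\theta X_{k+1}=-\mathbf CX_k,\qquad Z_{k+1}=-\mathbf UX_k,\qquad\text{where }Z_k:=(k-\bm\mu)X_k.\]
Fix $m\geq1$ such that $k\pm\bm\mu$ is invertible for all $k\geq m$. The module $\Y=\Y(\mathbf U,\mathbf C,\bm\mu+m)$ is regular by Theorem \ref{regular}. We index its elements as $(Y_k)_{k\geq m}$, so that $\mathbf UY_{k+1}=(k+\bm\mu)Y_k$. Any two matrices related in this way satisfy
\begin{equation}\label{pair}
\langle Z_{k+1},Y_{k+1}\rangle=\langle X_k,\mathbf UY_{k+1}\rangle=\langle Z_k,Y_k\rangle.
\end{equation}
The common value defines a linear map $\varphi\colon\Y\to\Nn$. It is horizontal, because
\[\langle\theta Z_{k+1},Y_{k+1}\rangle=\langle\theta X_{k+1},\mathbf UY_{k+2}\rangle=\langle X_k,\mathbf{CU}Y_{k+2}\rangle=\langle Z_{k+1},\mathbf CY_{k+2}\rangle.\]
By Proposition \ref{delta}, $\varphi=0$.

Put $H_k=(k+\bm\mu)^{-1}\mathbf U$. The images of $H_mH_{m+1}\cdots H_{k-1}$ stabilize for large $k$. The same holds at every level, since the spaces have finite dimension. So each element of the stable image is the first term of an element of $\Y$. For large $k$ and any matrix $Y$, equation \eqref{pair} therefore gives
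\[\langle Z_k,Y\rangle=\langle Z_m,H_m\cdots H_{k-1}Y\rangle=0.\]
Hence $Z_k=0$ and $X_k=0$ for large $k$.

\vskip1mm
{\bf Step 5: action on the factors.} As $X$ is a polynomial, $\widehat\delta$ defines a map $\Pu\ls{z^{-1}}^n\to\Nn\ls{z^{-1}}^n$. By \eqref{X} this map commutes with $\nabla_z$ and $\nabla_\theta$. By Lemma \ref{rigid} it respects the decomposition $G=\bigoplus G_i$, and on $G_i$ we have
\[\widehat\delta=z\,\delta(u_i)+\Delta,\]
where $\Delta\colon V_i\to V_i\otimes\Nn$ satisfies the Leibniz rule for $\delta$ and commutes with $D$. Note that $X$ contains only positive powers of $z$. It is therefore determined by the symbol $L\to(G/L)\otimes\Nn$ of $\widehat\delta$.

The operators $\Delta$ and $D$ act on every tensor construction $M$ on $V_i$, such as $W_i$, $P_i$ and $\mathfrak{gl}(P_i)$. We claim that
\begin{equation}\label{stable}
\Delta M'\subseteq M'\otimes\Nn\qquad\text{for every $D$-stable subspace }M'\subseteq M.
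\end{equation}
Indeed, the induced map $M'\to(M/M')\otimes\Nn$ is linear and horizontal. It vanishes by Step 2 and Proposition \ref{delta}.

\vskip1mm
{\bf Step 6: case (a).} In the basis of $V_i$ chosen in Step 1, write $D=\theta+\Gamma$ and $\Delta=\delta+B$. The element $u_i$ and the entries of $\Gamma$ and $\ell_i$ lie in $\Pu_c$. Since $\Delta$ and $D$ commute, $\theta B+[\Gamma,B]=\delta\Gamma=0$. So $B$ is a horizontal element of $\operatorname{End}(V_i)\otimes\Nn$, and $B=0$. It follows that $\Delta\ell_i=0$. Since also $\delta u_i=0$, the symbol of $\widehat\delta$ vanishes, and $X=0$.

\vskip1mm
{\bf Step 7: case (b).} We first show that $\Delta\ell\in T\otimes\Nn$ for each factor, omitting the index $i$. Let $I$ be a $D$-stable homogeneous ideal vanishing at $\ell$, and let $f\in I$ be homogeneous. Applying $\delta$ to $f(\ell)=0$ gives $(\Delta f)(\ell)+df_\ell(\Delta\ell)=0$. The first term vanishes by \eqref{stable}. So $\Delta\ell$ lies in the Zariski tangent space of $I$ at $\ell$, tensored with $\Nn$. This settles the algebraic factors.

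Now let the factor be orbital, and write $D\ell=h\ell$ with $h\in\h$. The normalizer $\n$ of $\h$ in $\mathfrak{gl}(P)$ is $D$-stable, and it is the Lie algebra of a connected algebraic group containing the scalars. The ideal of the orbit of $\ell$ under this group is homogeneous. Its part of degree $d$ is the annihilator of the $\n$-module generated by $\ell^{\otimes d}$. This module is $D$-stable, because $D\ell\in\n\ell$. The orbit is smooth and open in its closure, with tangent space $\n\ell$. By the previous paragraph, $\Delta\ell=\gamma\ell$ for some $\gamma\in\n\otimes\Nn$.

From $D\Delta\ell=\Delta D\ell$, and from \eqref{stable} applied to $\h$, we get
\begin{equation}\label{gamma}
(D\gamma)\ell=(\Delta h+[h,\gamma])\ell\in\h\ell\otimes\Nn.
\end{equation}
Put $\mathfrak p=\{g\in\n\colon g\ell\in\h\ell\}$. It is the sum of $\h$ and the stabilizer of $\ell$ in $\n$. It is $D$-stable, since $g\ell=0$ implies $(Dg)\ell=[h,g]\ell\in\h\ell$. By \eqref{gamma}, the class of $\gamma$ in $(\n/\mathfrak p)\otimes\Nn$ is horizontal, hence zero. Thus $\Delta\ell\in\h\ell\otimes\Nn=T\otimes\Nn$.

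By Lemma \ref{tangent}, the symbol of $\widehat\delta$ on $L_i$ is now $z$ times the multiplication by an element of $A_i\otimes\Nn$. Summing over $i$, we obtain $X=zC_\eta$ for some $\eta\in\Nn^n$. But
\[\eta=X_1e=\delta(Je)=\delta(s\bm v)=0,\]
so $X=0$ in this case too.

\vskip1mm
{\bf Step 8.} In both cases $\delta J=0$, so $J(s\bm v)$ converges. By Lemma \ref{baire}, $J$ converges in the coordinates $\bm x$. So does $\bm t=Je$. By the inverse function theorem, $J$ converges in the coordinates $\bm t$, and so does $\bm F$.
\endproof

\begin{cor}\label{positive}
A homogeneous formal flat $F$-manifold converges in each of the following cases:
\begin{enumerate}
\item $\U$ is diagonalizable over $\F$;
\item it is of exponential type, and each eigenvalue of $\U$ is semisimple or has a single Jordan block;
\item it is Frobenius, and each eigenvalue of $\U$ has multiplicity at most two.
\end{enumerate}
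\end{cor}
\proof
Combine Theorem \ref{main}(b) with Proposition \ref{classes}. For (3), note that an eigenvalue of multiplicity two is semisimple or has a single block.
\endproof

\section{Divergent solutions}\label{s6}

We construct three families of flat $F$-manifolds and one Frobenius manifold. Some of the series are centred away from the origin, which only changes the constant term of $E$.

\subsection{One eigenvalue with several blocks}

\begin{prop}\label{exA}
For every partition $m_1\geq\dots\geq m_r$, there is a structure of exponential type for which $\U$ has one eigenvalue, with blocks of sizes $m_j$. If $m_1\geq2$ and $r\geq2$, it can be chosen divergent.
\end{prop}
\proof
Consider the local algebra
\[A=\C[\epsilon,y_2,\dots,y_r]/(\epsilon^{m_1},\ \epsilon^{m_j}y_j,\ y_jy_k),\]
with maximal ideal $\m$. For $c\in\C$, let $\mu$ be the derivation with $\mu\epsilon=c\epsilon$ and $\mu y_j=y_j$. For $\bm t\in A$, put $\bm F=\bm t^2/2$ and $E=\epsilon+\bm t-\mu\bm t$. This is a homogeneous solution.

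If $t_0$ is the coefficient of $1$ in $\bm t$, then $E-t_0$ is $\epsilon$ times a unit. So $\U$ has the stated Jordan type. The ideals $\epsilon^kA$ are $\mu$-stable, and $\nabla_z-t_0$ acts as $\der_z-\mu/z$ on their successive quotients. Hence the structure is of exponential type.

Let $m_1,r\geq2$. Put $\sigma=\epsilon^{m_2-1}y_2$ if $m_2\geq2$, and $\sigma=\epsilon^{m_1-1}$ if $m_2=1$. Then $\m\sigma=0$, and we can choose $c$ so that $\mu\sigma=2\sigma$. Let $l$ be the linear form which gives the coefficient of $y_2$ in the monomial basis. It vanishes on $1$, $\m^2$, $\sigma$ and $E$. For any power series $g$, replace $\bm F$ by $\bm t^2/2+g(l(\bm t))\sigma$. The product becomes
\[\xi\circ\eta=\xi\eta+g''(l(\bm t))\,l(\xi)\,l(\eta)\,\sigma.\]
It is associative, since $(\xi\circ\eta)\circ\zeta=\xi\eta\zeta$ on $\m$. The unit, the homogeneity and $\U$ are unchanged. It remains to take $g$ divergent.
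\endproof

\subsection{A block of size two and a second eigenvalue}

\begin{prop}\label{exB}
There are divergent structures for which $\U$ has two eigenvalues, the first with one block of size two. The second can be taken semisimple of any multiplicity $r\geq1$, or with one block of size two.
\end{prop}
\proof
We start from Kowalevskaya's divergent solution of the heat equation $\Theta_x=\Theta_{qq}$,
\[\Theta(q,x)=\sum_{k\geq0}\frac{(2k)!}{k!}\,\frac{x^k}{q^{2k+1}}\in\C\ps{q-1,x}.\]
Since $\Theta_{xx}(1,0)\neq0$, we may put $y=\Theta_x$ and form the Legendre transform $\Psi(q,y)=xy-\Theta\in\C\ps{q-1,y-2}$. It diverges, because $\Theta$ does. Put $u=p+q^2/2$ and $\Phi=uy+\Psi$. The heat equation gives
\[\Phi_{yy}=\frac1{\Theta_{xx}},\qquad\Phi_{qy}-q=-\frac{\Theta_{qx}}{\Theta_{xx}},\qquad\Phi_{qq}=\frac{\Theta_{qx}^2}{\Theta_{xx}},\]
and so
\begin{equation}\label{owdvv}
(\Phi_{qy}-q)^2=\Phi_{qq}\Phi_{yy}.
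\end{equation}
In the coordinates $(p,q,y,w_1,\dots,w_{r-1})$, set
\[\bm F=\Bigl(\frac{p^2}2-\frac{q^4}{12},\ \ pq+\frac{q^3}3,\ \ \Phi,\ \ w_1\Phi_y,\ \dots,\ w_{r-1}\Phi_y\Bigr).\]
The unit is $\der_p$. Identify the span of $\der_y,\der_{w_j}$ with the algebra $B$ with basis $1,\sigma_j$, where $\sigma_j\sigma_k=0$. The last $r$ components of $\bm F$ are those of $\Phi$ evaluated at $y+\sum w_j\sigma_j$. With the derivatives of $\Phi$ evaluated at the same point, we have for $\xi,\eta\in B$
\[\xi\circ\eta=\Phi_{yy}\xi\eta,\qquad\der_q\circ\xi=\Phi_{qy}\xi,\qquad\der_q\circ\der_q=-q^2\der_p+2q\der_q+\Phi_{qq}.\]
Associativity reduces to $(\der_q\circ\der_q)\circ\xi=\der_q\circ(\der_q\circ\xi)$, which is \eqref{owdvv}. The solution is homogeneous when $p,q,y,w_j$ have weights $1,\frac12,-\frac32,d$, for any $d\in\C$.

On the quotient by the ideal $B$, the operator $\U$ is the multiplication by $u+\frac q2(\der_q-q\der_p)$. This is a Jordan block of size two with eigenvalue $u$. On $B$, the formula $\U=E(J)$ shows that $\U$ is the multiplication by
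\[\Phi_y+(d+\tfrac52)\Phi_{yy}\sum_jw_j\sigma_j,\]
where the derivatives are now evaluated at the scalar $y$. The eigenvalue is $\Phi_y=u+x\neq u$. It is semisimple if $d=-\frac52$, and it has one block of size two if $r=2$ and $d\neq-\frac52$.
\endproof

\begin{rem}\label{needexp}
For $r=1$ this is a rank-one extension in the sense of \cite{Alc17,BB19}. One generic factor is spanned by $\der_y$, with connection $d+d(z(u+x))-\frac52dz/z$. The other is isomorphic to the quotient by the first, which has polynomial coefficients in $p,q$. So the formal type converges in the coordinates $(p,q-1,x)$. Hence Theorem \ref{B}(1) fails without exponential type.
\end{rem}

\subsection{A single block}

\begin{prop}\label{exC}
For each $n\geq3$ there is a divergent structure for which $\U$ is a single Jordan block of size $n$.
\end{prop}
\proof
{\bf Step 1: the hierarchy.} We use the modified Gelfand--Dickey hierarchy \cite{DS85}. Define $\Pi$ by $\Pi e_i=e_{i+1}$ for $i<n$ and $\Pi e_n=ze_1$, so that $\Pi^n=z$. Let $w(x)$ be a traceless diagonal matrix. There is a series $T=1+\sum_{k<0}T_k\Pi^k$, with $T_k$ diagonal, such that the parts of non-negative degree in $\Pi$,
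\[B_j=(T\Pi^jT^{-1})_{\geq0}=\Pi^j+\sum_{0\leq k<j}d_{jk}\Pi^k,\qquad1\leq j\leq n,\]
have the following properties. The $d_{jk}$ are diagonal matrices of differential polynomials in $w$, homogeneous of degree $j-k$ for $\deg w=\deg\der_x=1$. We have $B_1=\Pi+w$ and $B_n=z$. With $\tau_1=x$, the equations $[\der_{\tau_j}+B_j,\der_x+B_1]=0$ define commuting flows on $w$, and along a solution all the operators $\nabla_j=\der_{\tau_j}+B_j$ commute.

Put $\omega=\exp(2\pi\sqrt{-1}/n)$ and $\nu=\diag(\omega,\omega^2,\dots,\omega^n)$. Let $w$ be the formal solution at $\bm\tau^o=(1,0,\dots,0)$ which equals $\eps\nu/x$ for $\tau_2=\dots=\tau_n=0$. By uniqueness it is invariant under scaling, that is, $\mathcal Ew=-w$ for $\mathcal E=\sum_jj\tau_j\der_{\tau_j}$.

\vskip1mm
{\bf Step 2: the flat $F$-manifold.} Put $H=\diag(1,\dots,n)$. Since $[nz\der_z+H,\Pi]=\Pi$, we get $[nz\der_z+H-\mathcal E,\nabla_j]=j\nabla_j$. Hence the operator
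\[nz\nabla_z:=nz\der_z+H-\mathcal E+\sum_jj\tau_j\nabla_j=nz\der_z+H+\sum_jj\tau_jB_j\]
commutes with every $\nabla_j$.

Write $B_j=B_j^0+zB_j^1$. The $B_j^0$ are lower triangular, and so is the solution $g$ of $\der_{\tau_j}g=-B_j^0g$ with $g(\bm\tau^o)=1$. After conjugation by $g$,
\[\nabla_j=\der_{\tau_j}+zC_j,\quad\nabla_z=\der_z+\U-\mu/z,\qquad C_j=g^{-1}B_j^1g,\quad\U=\frac1n\sum_jj\tau_jC_j.\]
By flatness, $\mu$ is constant, $C_j=\der_{\tau_j}J$ for a matrix $J$ vanishing at $\bm\tau^o$, the $C_j$ commute, and $\U=\U(\bm\tau^o)+J-[\mu,J]$.

The matrix $\mu$ is lower triangular. After adding a scalar to it, $\mu e_n=0$. The vectors $B_j^1e_n\in e_j+\operatorname{span}(e_1,\dots,e_{j-1})$ form a basis. So Lemma \ref{recog} applies with $e=e_n$, and gives a structure $\bm F_\eps$.

For $j<n$ the matrix $B_j^1$ is strictly upper triangular. Only $B_{n-1}^1$ has entries on the first superdiagonal, and these equal $1$. Thus $\U$ is a single Jordan block over $\F$.

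\vskip1mm
{\bf Step 3: if $\bm F_\eps$ converges, so does $w_1-w_n$.} Put $z=\zeta^n$. Conjugation by $\zeta^H$ sends $\Pi$ to $\zeta$ times a cyclic permutation matrix $\Pi_1$. So $n(z\U-\mu)$ is conjugate to $\sum_jj\tau_j\zeta^j\Pi_1^j+O(1)$ as $\zeta\to\infty$. Each of its eigenvalues therefore has the form $\sum_jj\tau_j(\omega^k\zeta)^j+O(1)$.

By the Newton--Puiseux theorem, the $\tau_j$ are algebraic over the field generated by $\C$ and the entries of $\U$. If $\bm F_\eps$ converges, they are convergent functions of $\bm t$, by Lemma \ref{baire}(1). Then $C_1=\der_xJ$ converges in the coordinates $\bm\tau$. Its $(1,n)$ entry is $g_{nn}/g_{11}$, whose logarithmic $x$-derivative is $w_1-w_n$.

\vskip1mm
{\bf Step 4: divergence.} For $\tau_3=\dots=\tau_n=0$ we have $w=\sum_ka_k(\eps)\tau_2^kx^{-2k-1}$. Here $\deg a_k\leq2k+1$, because $\der_{\tau_2}^kw$ is a differential polynomial of degree $2k+1$. The second flow, linearized at $w=0$, reads
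\[[\Pi,d_{21}\Pi]+[w,\Pi^2]=0,\qquad(\der_xd_{21})\Pi+[\Pi,d_{20}]=0,\qquad\der_{\tau_2}w=\der_xd_{20}.\]
Take $w=f\nu$ and use $\nu\Pi=\omega\Pi\nu$. Modulo scalar matrices, we find $d_{21}=(1+\omega^{-1})f\nu$ and $d_{20}=\beta f_x\nu$, where $\beta=(\omega+1)/(\omega-1)$. So $\der_{\tau_2}f=\beta f_{xx}$, and
\[a_k'(0)=\beta^k\frac{(2k)!}{k!}\,\nu.\]
We have $\beta\neq0$ because $n\geq3$, and $\nu_1\neq\nu_n$. By Lemma \ref{baire}(2), $w_1-w_n$ diverges for a dense set of $\eps$.
\endproof

\begin{thm}\label{negative}
Every non-diagonalizable Jordan type of size $n\geq3$ is the type of a divergent homogeneous formal flat $F$-manifold. If some eigenvalue is not semisimple and has at least two blocks, the structure can be chosen of exponential type.
\end{thm}
\proof
Taking a direct sum with the structures of Proposition \ref{exA} adds new eigenvalues with arbitrary blocks. It preserves divergence and exponential type. So it is enough to realize some of the eigenvalues by a divergent structure.

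If a non-semisimple eigenvalue has several blocks, use Proposition \ref{exA}. If some eigenvalue has a single block of size at least three, use Proposition \ref{exC}. Otherwise every non-semisimple eigenvalue has one block, of size two. Since $n\geq3$, there is a second eigenvalue, and Proposition \ref{exB} applies.
\endproof

\subsection{A Frobenius manifold with a triple eigenvalue}

\begin{prop}\label{exFrob}
There is a divergent formal Frobenius manifold of dimension four for which $\U$ has at least two distinct eigenvalues.
\end{prop}
\proof
{\bf Step 1: a formal curve.} Give $\C^3$ the form $(e_i,e_j)=\delta_{i+j,4}$, and give $\C^4=\C^3\oplus\C$ the orthogonal sum with the standard form. A star denotes the adjoint. Let $N$ send $e_1\mapsto e_2\mapsto e_3\mapsto0$ and $e_4\mapsto0$, and let $P$ be the orthogonal projector onto $\C e_4$. For $\gamma\in\C\ps s^3$, put $w=(N-s)\gamma$ and
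\[K=\begin{pmatrix}0&\gamma\\-\gamma^*&0\end{pmatrix},\qquad V=\begin{pmatrix}V_1&w\\-w^*&0\end{pmatrix},\qquad V_1=\begin{pmatrix}h&a&0\\c&0&-a\\0&-c&-h\end{pmatrix}.\]
The matrices $K$ and $V$ are skew, and $[K,N+sP]=[P,V]$. The equation $V'=[V,K]$ reads
\begin{align*}
-(s\gamma_1)'&=h\gamma_1+a\gamma_2,&a'&=\gamma_1^2,\\
\gamma_1'-(s\gamma_2)'&=c\gamma_1-a\gamma_3,&h'&=\gamma_1\gamma_2,\\
\gamma_2'-(s\gamma_3)'&=-c\gamma_2-h\gamma_3,&c'&=\gamma_2^2-\gamma_1\gamma_3.
\end{align*}
At $s=0$, impose $a=c=1$, $h=0$ and $\gamma_1=-\gamma_2=\eps$. Let $\gamma_{j,k}$ be the coefficient of $s^k$ in $\gamma_j$. For $k\geq1$, the equations on the left, at the orders $k$, $k-1$ and $k-1$ respectively, express
\[(k+1)\gamma_{1,k}+\gamma_{2,k},\qquad k\gamma_{1,k}+\gamma_{3,k-1},\qquad k\gamma_{2,k}-k\gamma_{3,k-1}\]
through earlier coefficients. The determinant of this linear system is $-k$, so there is a unique formal solution. By induction, $\gamma_{1,k},\gamma_{2,k},\gamma_{3,k-1}$ are polynomials in $\eps$ of degree at most $2k+1$, and $a_k,h_k,c_{k-1}$ have degree at most $2k$.

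Modulo $\eps^2$ the series $a,c,h$ are constant. Eliminating $\gamma_2$ and $\gamma_3$ gives $\gamma_1'\equiv\bigl((\theta+1)^3-2(\theta+1)\bigr)\gamma_1$, whence
\[\gamma_{1,k}\equiv\eps\prod_{j=1}^k(j^2-2)\pmod{\eps^2}.\]
By Lemma \ref{baire}(2), $\gamma$ diverges for arbitrarily small $\eps\neq0$. Fix such an $\eps$.

Let $g'=gK$ and $g(0)=1$. Then $g$ is orthogonal, and $\mu=gVg^{-1}$ is constant and skew. The matrices $C=gPg^{-1}$ and $\U=g(N+sP)g^{-1}$ are self-adjoint, and $\U'=C-[\mu,C]$. So $J(s)=\int_0^sC$ satisfies $\U=N+J-[\mu,J]$ and $J'=s^{-3}\U^3$.

\vskip1mm
{\bf Step 2: unfolding.} On the space of self-adjoint matrices $J$, put $\U(J)=N+J-[\mu,J]$ and consider the polynomial vector fields $\xi_k(J)=\U(J)^k$. We have
\[\xi_k(\U^l)=l\,\U^{k+l-1}-\sum_{i+j=l-1}\U^i[\mu,\U^k]\U^j.\]
Expanding $[\mu,\U^k]$ by the Leibniz rule shows that the sum is symmetric in $k,l$. Thus $[\xi_k,\xi_l]=(l-k)\xi_{k+l-1}$. By the Cayley--Hamilton theorem, the formal flows $\phi_k$ of the $\xi_k$ preserve the module generated by $\xi_0,\dots,\xi_3$. Put
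\[J(s,x_0,x_1,x_2)=\phi_0^{x_0}\phi_1^{x_1}\phi_2^{x_2}\bigl(J(s)\bigr).\]
After inverting $s$, all partial derivatives of this map are polynomials in $\U$. So they commute with each other and with $\U$. At the origin they equal $P,1,N,N^2$.

For $\eps=0$, the matrix $\mu$ has the simple eigenvalue $\sqrt2$, with eigenvector $(1,\sqrt2,-1,0)$. Let $e$ be the perturbed eigenvector. Its last coordinate is $-\eps(1-1/\sqrt2)+O(\eps^2)\neq0$, and its first coordinate is non-zero. So $Pe,e,Ne,N^2e$ form a basis. After subtracting a scalar from $\mu$, Lemma \ref{recog} gives a formal Frobenius manifold. Along the curve $J(s)$, the operator $\U$ has the eigenvalues $0$ and $s$. Hence it has at least two eigenvalues over $\F$.

\vskip1mm
{\bf Step 3: divergence.} Suppose that the structure converges. The idempotent $Pe$ at the origin extends to a holomorphic idempotent vector field. The velocity $C(s)e$ of the curve $\bm t(s)=J(s)e$ is idempotent. Since idempotents lift uniquely, the curve is an integral curve of that vector field. So $C(s)$ converges. Now $[[K,P],P]=K$ gives $g'=[C',C]g$. Hence $g$ and $K=g^{-1}g'$ converge, which contradicts the choice of $\eps$.
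\endproof

This completes the proofs of Theorems \ref{A} and \ref{Cthm}.

\section{Applications to open WDVV equations and $F$-CohFTs}\label{s7}

A quasi-homogeneous solution $F^o(\bm t,y)$ of the open WDVV equations over a formal Frobenius manifold $\bm F$ defines a homogeneous formal flat $F$-manifold $(\bm F,F^o)$, whose Euler field projects to $E$; see \cite{BB19} and \cite[\S7.5]{Cot24}. The convergence theorem proved in \cite{Cot24} requires this extension to be semisimple at the origin and not strictly doubly resonant. In fact no hypothesis on $F^o$ is needed.

\begin{cor}
Let $\bm F$ be a formal Frobenius manifold whose algebra over $\F$ is semisimple. Then every quasi-homogeneous formal solution $F^o$ of its open WDVV equations converges, and so does $\bm F$.
\end{cor}
\proof
By Proposition \ref{classes}(1) and Lemma \ref{tangent}, $\bm F$ is of exponential type and $\U$ has simple eigenvalues. In the extension, $\der_y$ is an eigenvector of both $\U$ and $\mu$. It spans a $\nabla_z$-stable line with a linear exponential factor, and the quotient is the connection of $\bm F$. So the extension is of exponential type, and its eigenvalues have multiplicity at most two. Apply Corollary \ref{positive}(2).
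\endproof

This includes the case $\der_y^2F^o=0$, in which the extension is nowhere semisimple.

Finally, the correlators of a tree-level $F$-cohomological field theory are the derivatives at the origin of its potentials \cite[\S7.2]{Cot24}. Cauchy's inequalities give the following estimate.

\begin{cor}
Suppose that the flat $F$-manifold of a homogeneous tree-level $F$-CohFT $(c_{0,k+1})_k$ satisfies the assumptions of Theorem \ref{main} or of Corollary \ref{positive}. Then there is $M>0$ such that, for all $k\geq2$ and all basis vectors,
\[\Bigl|\int_{\overline{\mathcal M}_{0,k+1}}c_{0,k+1}\bigl(e_\beta^\vee\otimes e_{\alpha_1}\otimes\dots\otimes e_{\alpha_k}\bigr)\Bigr|\leq M^kk!.\]
\end{cor}

\end{document}
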